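# Many-Body Quantum Synchronisation at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the synchronisation transition of quantum van der Pol oscillators with coherent all-to-all coupling $\varepsilon$ in the regime where $\varepsilon$ is large. We use the mean-field master equation, with no semiclassical approximation or truncation. Synchronisation survives at strong coupling only when the ratio $R$ of two-photon loss to gain lies below a threshold $R_c\simeq0.0517$, which we characterise exactly. The critical coupling diverges there as $\varepsilon_c^2=K/(R_c-R)+O(1)$, with $K\simeq0.16$. The synchronised state has a Fano factor above $3$, whereas that of the unsynchronised state is below $3/2$. Near $R_c$ we derive the effective potential that governs transient synchronisation, and obtain the lifetime $T\simeq3.8\,\varepsilon(1-\varepsilon^2/\varepsilon_c^2)^{-1/2}$ for any fixed ratio $\varepsilon/\varepsilon_c<1$.

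## 1. Introduction

Self-sustained oscillators that interact strongly enough can overcome noise and adopt a common phase [1]. When each oscillator holds only a few quanta the noise is quantum mechanical, and synchronisation in this regime has become a large subject [2]. Its standard model is the quantum van der Pol (vdP) oscillator [3], which has now been realised experimentally [4].

Analytical results for many oscillators mostly concern instabilities of the unsynchronised state, which can be located by linear response. Examples include dissipatively coupled vdP oscillators [5] and pumped Bose-Hubbard lattices [6]. Exact solutions have also been found for a pair of oscillators restricted to three levels each [7]. These approaches do not locate a discontinuous transition, where the synchronised state appears with a finite order parameter.

Lee and Sadeghpour found such a transition numerically for identical vdP oscillators with coherent all-to-all coupling [3]. The closest work to ours is the numerical study of this model by Davis-Tilley, Teoh and Armour [8]. They noted that the critical coupling appears to diverge at a finite damping ratio, found that synchronisation broadens the number distribution, and fitted an exponent close to $-1/2$ to the lifetime of transient synchronisation. They interpreted the exponent with a postulated effective potential, and asked why the scaling holds over such a wide range. We know of no subsequent derivation of these findings.

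Here we derive the threshold, the divergence of the critical coupling, bounds on the broadening, the potential and the lifetime including its prefactor. At strong coupling the mean field rotates rapidly relative to the fluctuations about it, and acts on them as a one-photon loss. The resulting single-oscillator problem has a known steady state [9]. Displaced frames have been used before to linearise vdP networks [10], but we keep the full nonlinearity and control the corrections by averaging [11].

Section 2 sets out the model and some basic estimates. We find the threshold in section 3 and the critical coupling in section 4, and compare number statistics in section 5. Sections 6 and 7 treat the relaxation dynamics and critical scaling, and section 8 discusses the scope of the results.

## 2. Model and Displaced Frame

We measure time in units of the inverse gain rate. The mean-field master equation is [3,8]

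$$\dot\rho=-i\varepsilon[\langle a\rangle a^\dagger+\langle a^\dagger\rangle a,\rho]+D[a^\dagger]\rho+R\,D[a^2]\rho,\tag{1}$$

where $D[c]\rho=2c\rho c^\dagger-\{c^\dagger c,\rho\}$. We take $\varepsilon>0$ and $0<R<1$, and consider states with all moments finite. The order parameter is $r=|\langle a\rangle|$. The coupling conserves the mean of $n=a^\dagger a$, so

$$\tfrac{d}{dt}\langle n\rangle=2\langle n+1\rangle-4R\langle n(n-1)\rangle.\tag{2}$$

Put $a=\beta+b$ with $\beta$ real, and let $y=4R\beta^2$. We represent $b^{\dagger k}b^l$ by $\bar z^kz^l$ and write $I=\bar zz$. The dissipators act on observables as

$$\mathcal D=G\partial+\bar G\bar\partial+2\partial\bar\partial-R(\beta+z)^2\partial^2-R(\beta+\bar z)^2\bar\partial^2,\tag{3}$$

with $G=(\beta+z)(1-2R|\beta+z|^2)$. The *charge* of $\bar z^kz^l$ is $l-k$, its eigenvalue under $\mathcal N=z\partial-\bar z\bar\partial$. The parts $\mathcal D_j$ of $\mathcal D$ that change the charge by $j$ are

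$$\begin{aligned}
\mathcal D_0&=(1-y-2RI)(z\partial+\bar z\bar\partial)+2\partial\bar\partial-R(z^2\partial^2+\bar z^2\bar\partial^2),\\
\mathcal D_{-1}&=\beta[(1-y/2-4RI)\partial-2Rz\partial^2-2R\bar z^2\bar\partial],\\
\mathcal D_{-2}&=-\tfrac y4(2\bar z\partial+\partial^2),
\end{aligned}\tag{4}$$

and their conjugates $\mathcal D_1,\mathcal D_2$. The part $\mathcal D_0$ is the adjoint of

$$\mathcal L_y=D[b^\dagger]+yD[b]+RD[b^2].$$

Now rotate with the phase of $\langle a\rangle$, at instantaneous frequency $\omega$, and choose $\beta=r$. Let $\sigma$ be the state of $b$, so that $\langle b\rangle=0$. With $g=\langle G\rangle$, equation (1) becomes

$$\dot r=\mathrm{Re}\,g,\qquad \omega=\varepsilon-\frac{\mathrm{Im}\,g}{r},\qquad \tfrac{d}{dt}\langle f\rangle=\langle(i\omega\mathcal N+\mathcal D-g\partial-\bar g\bar\partial)f\rangle.\tag{5}$$

We need two estimates in the norms $\|\sigma\|_p=\sum_{n,l}(1+n+l)^p|\sigma_{nl}|$. Throughout, $c$ and $C$ denote positive constants independent of $\varepsilon$ and $t$.

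The first estimate is that *every norm of $\sigma$ is bounded uniformly in $t$ and $\varepsilon$*. Let $\nu_p=\langle b^{\dagger p}b^p\rangle$. Equation (2) bounds $\langle n\rangle=r^2+\nu_1$, and hence $|g|\le C(1+\sqrt{\nu_2})$. Also $\mathcal NI^p=0$, and $\mathcal DI^p$ equals $-4pRI^{p+1}$ plus terms of degree at most $2p+1$. Hölder's inequality gives

$$\dot\nu_p\le-4pR\nu_{p+1}+C(1+\nu_{p+1})^{(2p+1)/(2p+2)}\le C'-c\nu_p.\tag{6}$$

The claim follows because $|\sigma_{nl}|^2\le\sigma_{nn}\sigma_{ll}$.

The second estimate is that, for traceless $\tau$,

$$\|e^{t\mathcal L_y}\tau\|_p\le Ce^{-ct}\|\tau\|_p,\tag{7}$$

locally uniformly in $y\ge0$ and $R$. To see this, note that $\mathcal L_y$ moves weight along each diagonal of the matrix at non-negative rates, and destroys it at the rate

$$(\sqrt{n+1}-\sqrt{l+1})^2+y(\sqrt n-\sqrt l)^2+R\big(\sqrt{n(n-1)}-\sqrt{l(l-1)}\big)^2.$$

The weight $h=(1+n+l)^p$ has drift at most $C-h$. This comes from two-photon loss when $n$ and $l$ are comparable, and from destruction otherwise. Off the main diagonal the destruction rate is bounded below, so $h$ plus a large constant is a strict Lyapunov function. On the main diagonal we have an irreducible Markov chain, for which this drift condition implies exponential convergence in the $h$-weighted norm [12].

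The steady state $\sigma_y$ of $\mathcal L_y$ is known [9]. It can be written as a mixture of coherent states with uniform phase and intensity density

$$p(I)\propto e^{2I}(1-RI)^{q/R-1},\qquad 0\le I<1/R,\qquad q=1+y-R.\tag{8}$$

Indeed, $\mathcal D_0f(I)=2p^{-1}[I(1-RI)pf']'$ has zero mean under $p$. We write $\langle\cdot\rangle_y$ for averages in $\sigma_y$, and set $\mu_k=\langle I^k\rangle_y$ and $m(y)=\mu_1$. Stationarity gives

$$k\mu_{k-1}-[y-1+R(k-1)]\mu_k-2R\mu_{k+1}=0,\qquad k\ge1.\tag{9}$$

Comparing powers of $I$ and using (9) shows that

$$\phi=\sum_{k\ge1}\frac{w_k}{2k}I^k,\quad w_k=\frac{(-2R)^k\mu_k}{k!},\qquad\text{satisfies}\qquad\mathcal D_0\phi=2R(I-m).\tag{10}$$

On a number state this series terminates. By the binomial theorem, the eigenvalues $\phi_n$ obey

$$\phi_n-\phi_{n+1}=\frac{1-\int(1-2RI)^{n+1}p\,dI}{2(n+1)}\in\Big[\frac c{n+1},\frac1{n+1}\Big].\tag{11}$$

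## 3. Synchronisation Threshold

In (5) the coupling appears only as a rapid rotation of $\sigma$. Writing $u=\langle b^\dagger b^2\rangle$, we have

$$g=\tfrac r2(2-y-8R\nu_1)-2Rr\langle b^2\rangle-2Ru.$$

Averaging over the rotation keeps the terms of total charge zero:

$$\dot y=y(2-y-8R\nu_1),\qquad\dot\sigma=\mathcal L_y\sigma+2R[ub^\dagger-\bar ub,\sigma].\tag{12}$$

We justify this step in sections 4 and 7. The diagonal fixed points with $y>0$ are $(y,\sigma_y)$, where $y$ is a zero of

$$\Phi(y,R)=2-y-8Rm(y).\tag{13}$$

*There is a unique $R_c$ such that $\Phi$ has two simple zeros $y_-<y_+$ for $R<R_c$, one double zero $y_c$ for $R=R_c$, and none for $R>R_c$.*

To prove this, substitute $1-RI=e^{-Rv}$ in (8). The normalisation becomes

$$J(q,R)=\int_0^\infty\exp\Big[\frac{2(1-e^{-Rv})}R-qv\Big]dv=\sum_{k\ge0}\frac{2^k}{q(q+R)\cdots(q+kR)}.\tag{14}$$

The series follows by iterating the integration by parts $qJ(q)=1+2J(q+R)$. Since $1-Rm=J(q+R)/J(q)$, we obtain

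$$Rm=1-\frac q2+\frac1{2J},\qquad\Phi=3q-5-R-\frac4{J(q,R)}.\tag{15}$$

A log-concave probability density on $[0,\infty)$ satisfies $\overline{v^2}\le2\bar v^2$, with equality only for an exponential [13]. The integrand of (14) is strictly log-concave, so

$$\partial_q^2(1/J)=(2\bar v^2-\overline{v^2})/J>0.$$

A similar convexity property is known for the Erlang loss function [14]. Thus $\Phi$ is strictly concave in $y$. It is negative for $y\le2/3$ by (15), and for $y\ge2$ by (13). At fixed $q$ the integrand of (14) decreases with $R$, so $\Phi$ strictly decreases with $R$. Its maximum can therefore change sign only once.

Summing (14) gives the following values.

| $R$ | $q$ | $10^3\Phi$ |
|---|---|---|
| 0.0517 | 2.1243, 2.1760, 2.2277 | −2.486, +0.108, −2.503 |
| 0.0520 | 2.100, 2.152, 2.204, 2.256 | −8.67, −3.37, −3.61, −8.80 |

The maximum is positive in the first row. It is negative in the second, since a concave function lies below its extended chords. This completes the proof and shows that $0.0517<R_c<0.052$. The first row also shows that the critical $q$ exceeds $2.12$, so $y_+>1.12$ for every $R\le R_c$, with $y_\pm=y_c$ at $R_c$.

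Interpolating, and differentiating (14), gives

$$R_c\simeq0.05171,\quad y_c\simeq1.227,\quad c_1\equiv-\partial_R\Phi\simeq9.82,\quad c_2\equiv-\tfrac12\partial_y^2\Phi\simeq0.97,\tag{16}$$

where the derivatives are taken at the threshold. The order parameter there is $r_c\simeq2.44$. All decimal constants derived in this paper were evaluated by hand from the stated series.

## 4. Critical Coupling

We return to finite $\varepsilon$. A *synchronised state* is a solution of (5) with constant $r>0$ and constant $\sigma$. Define

$$\Delta=R-R_c+K/\varepsilon^2,\tag{17}$$

where $K$ is given in (23) below. For large $\varepsilon$ we show the following.

(i) *Every synchronised state obeys $r|\Phi(4Rr^2,R)|\le C/\varepsilon$. In particular, $r=O(1/\varepsilon)$ if $R>R_c$.*

(ii) *For fixed $R<R_c$ there are synchronised states with $y=y_\pm+O(\varepsilon^{-2})$ and $\sigma=\sigma_{y_\pm}+O(\varepsilon^{-1})$.*

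(iii) *For $R$ near $R_c$, synchronised states with $r\ge1$ exist if $\Delta<-C\varepsilon^{-4}$ and do not exist if $\Delta>C\varepsilon^{-4}$.*

The cut-off $1$ could be any number in $(0,r_c)$. We will find $K>0$, so the edge of the strong-coupling synchronised phase lies at

$$\varepsilon_c^2=\frac K{R_c-R}+O(1).\tag{18}$$

Consider the *linear* problem of a vdP oscillator with Hamiltonian $-\omega b^\dagger b$, where $b=a-\beta$ and $\beta>0$, $\omega$ are free parameters. Its steady states satisfy $\langle(i\omega\mathcal N+\mathcal D)f\rangle=0$. Completing the square in the rotating-frame Hamiltonian shows that such a state is synchronised precisely when

$$\mathrm{Re}\langle G\rangle=0,\qquad\omega\beta=\varepsilon\,\mathrm{Re}\langle a\rangle.\tag{19}$$

Here we used $\omega\,\mathrm{Im}\langle a\rangle=\mathrm{Re}\langle G\rangle$, which follows from taking $f=z$.

The bound (6) applies to the linear problem, uniformly in $\omega$ for bounded $\beta$. Limits of time averages therefore provide steady states [15]. These form a compact convex set that depends upper semicontinuously on the parameters.

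Let $Q$ be an observable with polynomially bounded matrix elements. If it has no diagonal part, stationarity gives

$$\langle Q\rangle=(i/\omega)\langle\mathcal D\mathcal N^{-1}Q\rangle.$$

Call $Q$ even or odd according to its sign under $z\leftrightarrow\bar z$. The operator $\mathcal D$ preserves this parity and $\mathcal N$ reverses it. Odd observables have no diagonal part, so their means are $O(1/\omega)$.

For even $Q$ with diagonal part $Q_0$, estimate (7) supplies a polynomially bounded diagonal $\psi$ with $\mathcal D_0\psi=\langle Q\rangle_y-Q_0$. Since $\langle\mathcal D\psi\rangle=0$, applying the preceding identity twice gives the exact relation

$$\langle Q\rangle=\langle Q\rangle_y-\omega^{-2}\big\langle(\mathcal D\mathcal N^{-1})^2(Q-\langle Q\rangle_y+\mathcal D\psi)\big\rangle.\tag{20}$$

The last average is bounded by (6). Its argument is again even, so it can be evaluated in $\sigma_y$ with error $O(\omega^{-2})$. For $Q=\mathrm{Re}\,G$ we can take $\psi=2\beta\phi$, and obtain

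$$\mathrm{Re}\langle G\rangle=\tfrac\beta2\big[\Phi(y,R)+\omega^{-2}\Phi_2(y,R)\big]+O(\omega^{-4}),\qquad\mathrm{Re}\langle a\rangle=\beta+O(\omega^{-2}).\tag{21}$$

The smooth function $\Phi_2$ is calculated below.

For (i), equations (5) and (6) give $|\varepsilon-\omega|r\le C$. If $r\le2C/\varepsilon$ there is nothing to prove. Otherwise $\omega\ge\varepsilon/2$ and $\beta=\varepsilon r/\omega$ is bounded, so (19) and (21) give the claim.

If $r$ is bounded below, the same equations give $\omega=\varepsilon+O(1/\varepsilon)$ and

$$\Phi+\varepsilon^{-2}\Phi_2=O(\varepsilon^{-4}).\tag{22}$$

Conversely, suppose that the left side of (22) takes values of opposite sign, larger than $C\varepsilon^{-4}$ in modulus, at $\beta_1,\beta_2>0$. Consider the rectangle $\beta_1\le\beta\le\beta_2$, $|\omega-\varepsilon|\le C'/\varepsilon$. Each condition in (19) changes sign between one pair of opposite sides. The Poincaré–Miranda theorem, in the convex-valued form that follows from Kakutani's fixed-point theorem, then gives a solution of (19).

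Applying this near the simple zeros $y_\pm$ proves (ii). Near the threshold, the maximum over $y$ of the left side of (22) decreases with $R$ at a rate close to $c_1$. It vanishes at $R=R_c-K\varepsilon^{-2}+O(\varepsilon^{-4})$, where

$$K=-\Phi_2(y_c,R_c)/c_1.\tag{23}$$

This proves (iii).

To calculate $\Phi_2$, let $M_{kl}=\langle\bar z^kz^l\rangle$ and iterate $M_{kl}=i\langle\mathcal D\bar z^kz^l\rangle/[(l-k)\omega]$ using (4). Up to errors $O(\omega^{-3})$,

$$M_{k,k+1}=\frac{i\beta A_k}\omega-\frac{\beta C_k}{\omega^2},\qquad M_{k,k+2}=-\frac{iyB_k}{8\omega}-\frac{E_k}{2\omega^2}.$$

With $\kappa_k=1-y/2-2Rk$, the coefficients are

$$\begin{aligned}
A_k={}&(k+1)\kappa_k\mu_k-2R(3k+2)\mu_{k+1},\\
B_k={}&(k+2)[(k+1)\mu_k+2\mu_{k+1}],\\
C_k={}&(2+\tfrac y4)k(k+1)A_{k-1}+[\tfrac y2(k+1)-(2k+1)(y-1)-2Rk^2]A_k\\
&-2R(2k+1)A_{k+1}-\tfrac y8[k\kappa_{k-1}B_{k-1}-2R(3k+1)B_k],\\
E_k={}&\beta^2[(k+2)\kappa_{k+1}A_k-2R(3k+4)A_{k+1}]\\
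&-\tfrac y4\{k(k+2)B_{k-1}-[(k+1)(y-1)+R(k^2+k+1)]B_k-2R(k+1)B_{k+1}\}.
\end{aligned}$$

The diagonal moments $M_{kk}$ then obey (9) with an extra term $s_k/\omega^2$ on the left, where

$$s_k=\beta^2(6RC_k-\kappa_{k-1}C_{k-1})+\tfrac y8[2E_{k-1}+(k-1)E_{k-2}].$$

Multiplying by $w_k$ and summing gives $2R(M_{11}-m)=-\omega^{-2}\sum_kw_ks_k$ to this order. Inserting these results in $\mathrm{Re}\langle G\rangle$ yields

$$\Phi_2=(3y-2)C_0+4RC_1+2RE_0+4\sum_{k\ge1}w_ks_k.\tag{24}$$

The series converges absolutely because $\mu_k\le R^{-k}$. As a check, for $R\to0$ at fixed $y>1$ it tends to $2(y-1)(1-y/2)^2$, the value for a noiseless driven oscillator.

We evaluate (24) at the tabulated point $R=0.0517$, $y=1.2277$, where $m=1.867003$. The first three terms sum to $2.4915$, and the products $w_ks_k$ begin

$$-2.3615,\ 2.8302,\ -2.8876,\ 2.6049,\ -2.1447,\ 1.6448,\ -1.1909,\ 0.8214,\ -0.5432.$$

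Repeated averaging of the partial sums gives $-1.013$. Hence $\Phi_2\simeq-1.56$ and $K\simeq0.159$.

This can be compared with [8], which reports $\varepsilon_c=2.9317$ at $R=0.04$ and $\varepsilon_c=4.3312$ at $R=0.045$. The constant term in (18) is not small at these couplings, but it cancels in a difference. The two published points give

$$\frac{4.3312^2-2.9317^2}{(R_c-0.045)^{-1}-(R_c-0.04)^{-1}}\simeq0.160,$$

in agreement with $K$.

## 5. Number Statistics of the Two States

By (2), every synchronised or unsynchronised steady state obeys, at any coupling,

$$\mathrm{Var}(n)=\langle n\rangle\Big(1+\frac1{2R}-\langle n\rangle\Big)+\frac1{2R}.\tag{25}$$

The Fano factor $\mathrm{Var}(n)/\langle n\rangle$ is therefore a strictly decreasing function of $\langle n\rangle$. The fall in occupation seen in [8] must thus be accompanied by a rise in the Fano factor.

At strong coupling we can bound both changes. *For fixed $R<R_c$ and large $\varepsilon$, the synchronised states in (ii), labelled $s$, and the unsynchronised state, labelled $0$, satisfy*

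$$\begin{gathered}
\langle n\rangle_s<\frac1{2R}-1,\qquad\mathrm{Var}_s>\frac3{2R},\qquad\frac{\mathrm{Var}_s}{\langle n\rangle_s}>3,\\
\langle n\rangle_0>\frac1{2R}+\frac12,\qquad\mathrm{Var}_0<\frac3{4R}+\frac14,\qquad\frac{\mathrm{Var}_0}{\langle n\rangle_0}<\frac32.
\end{gathered}\tag{26}$$

The unsynchronised state is $\sigma_0$. Setting $y=0$ in (15) bounds its mean, and (25) then gives the rest of the second line.

For the first line it suffices to prove the strict inequalities in the limit $\varepsilon\to\infty$. There $y=2-8Rm$, so $\langle n\rangle_s=r^2+m=1/(2R)-m$. The density (8) is log-concave, so $\mu_2\le2m^2$. Equation (9) with $k=1$ now gives

$$m=1+8Rm^2-2R\mu_2\ge1+4Rm^2>1.$$

Substituting in (25),

$$\mathrm{Var}_s=\frac1R+\frac m{2R}-m-m^2\ge\frac3{2R}+m^2-m>\frac3{2R}.$$

The bound on the Fano factor follows by division.

The constant $3$ cannot be improved. On the upper branch (9) gives $m\le1/(y_+-1)$, which is bounded. As $R\to0$ we therefore have $y_+\to2$ and $m\to1$, and the Fano factor tends to $3$.

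## 6. Relaxation Dynamics

We now study the averaged equations (12) for $R\le R_c$. Write $X=(y,\sigma)$ and $X_+=(y_+,\sigma_{y_+})$. *A coherent initial state with $y(0)>y_-$ converges to $X_+$. The linearisation $\Lambda$ about $X_+$ decays exponentially, apart from one simple zero mode at $R=R_c$.*

Under $\mathcal L_y$ the occupation number jumps by $+1$, $-1$ and $-2$ at rates $2(n+1)$, $2yn$ and $2Rn(n-1)$. Two copies of this chain can be coupled so that they never cross, provided every double jump from $n+1$ can be matched by a downward jump from $n$. This requires

$$2Rn(n+1)\le2yn+2Rn(n-1),$$

that is, $y\ge2R$. In that range the evolution preserves stochastic order, and raising $y$ lowers the distribution. Note that $y_->2/3>2R$.

A coherent state corresponds to $\sigma(0)=|0\rangle\langle0|$, and $\sigma$ stays diagonal. Choose $y_1<y(0)$ in $(y_-,y_+]$, or $y_1=y_c$ if $R=R_c$. As long as $y\ge y_1$, the distribution lies below $\sigma_{y_1}$, so

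$$\dot y\ge y[y_1-y+\Phi(y_1)].$$

Hence $y>y_1$ at all times.

Let $y^*=\limsup y$. Comparison with chains at constant loss gives $\liminf\nu_1\ge m(y^*)$. Equation (12) then implies $\Phi(y^*)\ge0$, so $y^*\le y_+$. In the same way $\Phi(\liminf y)\le0$, which together with $\liminf y\ge y_1$ gives $\liminf y\ge y_+$. Thus $X\to X_+$, and the moment bounds make the convergence hold in every norm.

The linearisation separates by charge. For charges of modulus at least two it is $\mathcal L_y$, which decays by (7). The other sectors reduce to scalar Volterra equations with exponentially decaying kernels. By the Paley–Wiener theorem [16], their solutions decay exponentially apart from contributions of characteristic roots with $\mathrm{Re}\,\lambda\ge0$.

For charge one, $u$ is fed back through $\zeta=[b^\dagger,\sigma_y]$, with kernel

$$k_1(t)=2R\,\mathrm{tr}(b^\dagger b^2e^{t\mathcal L_y}\zeta).$$

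The populations of $\sigma_y$ obey the flux balance $P_n=(y+Rn)P_{n+1}+R(n+2)P_{n+2}$. Since $y_+>1$, the entries $\zeta_{n+1,n}=\sqrt{n+1}(P_n-P_{n+1})$ are positive. Both $k_1$ and $\chi(t)=\mathrm{tr}(b\,e^{t\mathcal L_y}\zeta)$ are therefore non-negative. From $\chi(0)=1$ and $\dot\chi=-(y-1)\chi-k_1$ we get $\int_0^\infty k_1\,dt<1$. This sector has no root with $\mathrm{Re}\,\lambda\ge0$.

For charge zero the characteristic equation is

$$\lambda+y=8Ry\int_0^\infty e^{-\lambda t}k_0(t)\,dt,\qquad k_0=-\mathrm{tr}\big(b^\dagger b\,e^{t\mathcal L_y}D[b]\sigma_y\big).\tag{27}$$

Order preservation gives $k_0\ge0$, and $\int_0^\infty k_0\,dt=-m'(y)$. For $\mathrm{Re}\,\lambda\ge0$ the right side of (27) thus has modulus at most $y(1+\partial_y\Phi)$. There is no root when $\partial_y\Phi<0$, as holds at $y_+$ for $R<R_c$. At $R_c$ the only root is $\lambda=0$. It is simple because the left side increases with $\lambda$ and the right side decreases. This proves the claim.

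At $y_-$, where $\partial_y\Phi>0$, equation (27) has a positive root. The lower branch is therefore unstable.

At the threshold state $X_c=(y_c,\sigma_{y_c})$ the zero mode is $X'=(1,\partial_y\sigma_y)$. By (10), the functional

$$\ell(\delta y,\delta\sigma)=\delta y/y_c+4\,\mathrm{tr}(\phi\,\delta\sigma)$$

satisfies $\ell\Lambda=0$. Its value on the zero mode is

$$\Gamma=\ell(X')=\frac1{y_c}+2\sum_{k\ge1}\frac{w_k}k\,\partial_y\mu_k\simeq1.48.\tag{28}$$

Positivity of $\Gamma$ also follows directly from (11) and order preservation.

## 7. Critical Scaling

We can now treat the time dependence of the full equation (1). Fix a coherent initial state with $r(0)>r_c$ and a small $\eta>0$. Define the lifetime $T$ as the first time at which $4Rr^2=y_c-\eta$.

*Let $\varepsilon\to\infty$ and $R\to R_c$, keeping $|\Delta|\ge c(|R-R_c|+\varepsilon^{-2})$. If $\Delta<0$, then $T=\infty$ sufficiently close to this limit. If $\Delta>0$, then*

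$$T=\frac{\pi\Gamma}{\sqrt{c_1c_2\Delta}}\,[1+o(1)].\tag{29}$$

In particular, as $R\uparrow R_c$ at any fixed ratio $\varepsilon/\varepsilon_c<1$,

$$T=\frac{\pi\Gamma}{\sqrt{c_1c_2K}}\,\frac{\varepsilon}{\sqrt{1-\varepsilon^2/\varepsilon_c^2}}\,[1+o(1)],\qquad\frac{\pi\Gamma}{\sqrt{c_1c_2K}}\simeq3.8.\tag{30}$$

This contains the exponent $-1/2$ fitted in [8]. It also gives a reason for a wide scaling range. The coupling enters the distance from the bifurcation only through $K/\varepsilon^2$, so when $R$ is near $R_c$, *all* large couplings are nearly critical.

**Averaging.** Write (5) as $\dot X=\varepsilon\Omega X+F(X)$, where $\Omega X=(0,i[b^\dagger b,\sigma])$ generates $2\pi$-periodic rotations that preserve every norm. For $y$ bounded away from zero, $F$ is smooth in $y$ and $R$ and polynomial in $\sigma$.

A term $\varepsilon^{-j}H(X)$ with zero rotational average is removed by subtracting $\varepsilon^{-j-1}U(X)$ from $X$, where [11]

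$$U(X)=\frac1{2\pi}\int_0^{2\pi}\theta\,e^{-\theta\Omega}H(e^{\theta\Omega}X)\,d\theta.$$

Each such step costs finitely many powers of the weight, so (6) bounds the Taylor remainders in every norm. Three steps give a variable $Y=X+O(1/\varepsilon)$ with

$$\dot Y=\varepsilon\Omega Y+F_0(Y)+\varepsilon^{-1}F_1(Y)+\varepsilon^{-2}F_2(Y)+O(\varepsilon^{-3}).\tag{31}$$

The $F_j$ commute with rotations, and $F_0$ is the right side of (12). Complex conjugation of $\sigma$ combined with $\varepsilon\to-\varepsilon$ is a symmetry. For diagonal $Y$, the vector $F_1(Y)$ is real and diagonal yet changes sign under conjugation, so it vanishes.

On a fixed time interval, $e^{-\varepsilon t\Omega}Y$ converges to the solution of (12) at $R_c$. Indeed, the difference of the two density matrices evolves under $\mathcal L_{y(t)}$, whose propagator is bounded in each norm. Its sources are the differences of the scalars $y$ and $u$ times bounded matrices, plus $O(\varepsilon^{-1}+|R-R_c|)$. Gronwall's inequality therefore applies.

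**Entering the bottleneck.** Write

$$Y=X_c+\xi X'+W,\qquad\ell(W)=0,\qquad\delta=\xi^2+|R-R_c|+\varepsilon^{-2}.$$

Let $\|\cdot\|$ be the norm with $p=2$, including the $y$ component, and let $\|\cdot\|_*$ be any fixed higher norm. Hölder's inequality and (6) give $\|W\|_*\le C\|W\|^{9/10}$.

First take the limiting solution, with $\varepsilon=\infty$ and $R=R_c$. By section 6 it tends to $X_c$ with $y>y_c$, and the tail differences $d_n=\sum_{j>n}(\sigma_{y_c}-\sigma)_{jj}$ are non-negative. Summation by parts gives

$$\Gamma\xi=(y-y_c)/y_c+4\sum_n(\phi_n-\phi_{n+1})d_n>0.$$

By (11), $\sum_nd_n/(n+1)\le C\xi$. Interpolation then gives $\|X-X_c\|_*\le C\xi^{3/4}$.

The nonlinear terms in (12) are thus $O(\xi^{3/2})$. It follows that $|\dot\xi|\le C\xi^{3/2}$, so $\xi$ decays more slowly than any exponential. The decay of $e^{t\Lambda}$ on $\ker\ell$ then gives $\|W\|\le C\xi^{3/2}$ at late times.

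Consequently there is a fixed time $t_0$ at which the full solution, sufficiently near the limit, has $\xi>0$, $\delta$ as small as we wish, and $\|W\|\le\delta^{7/10}$.

**Reduction to one variable.** Suppose that $\|W\|\le\delta^{2/3}$, so that $\|W\|_*\le C\delta^{3/5}$. Expanding (31) gives

$$\begin{aligned}
\dot W&=(\varepsilon\Omega+\Lambda)W+O(\delta),\\
\Gamma\dot\xi&=-c_1(R-R_c+K'\varepsilon^{-2})-c_2\xi^2+O(\delta^{11/10}),
\end{aligned}\tag{32}$$

where $K'=-\ell(F_2(X_c))/c_1$. The term $\varepsilon^{-1}F_1$ contributes only $O(\varepsilon^{-1}\|W\|_*)$, because $X_c+\xi X'$ is diagonal. The coefficients $c_1$ and $c_2$ follow by differentiating the identity $F_0(y,\sigma_y)=(y\Phi,0)$ and using $\ell\Lambda=0$.

Equations (32) imply $|\dot\delta|\le C\delta^{3/2}$, so $\delta$ changes slowly compared with the decay of $e^{t\Lambda}$. Since $\Omega$ commutes with $\Lambda$, Duhamel's formula gives

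$$\|W(t)\|\le Ce^{-c(t-t_0)}\|W(t_0)\|+C\delta(t)\le C'\delta(t)^{7/10}.$$

This is stronger than the assumed bound. By continuity, (32) therefore holds for as long as $\delta$ remains small.

To identify $K'$, apply the fixed-point argument of section 4 to the variables $(R,\omega)$ at fixed $4R\beta^2=y_c$. It gives a synchronised state with $\Delta=O(\varepsilon^{-4})$. By (20), this state differs from $X_c$ by $O(\varepsilon^{-2})$ in $y$ and the populations, and by $O(\varepsilon^{-1})$ off the diagonal. The map $U$ sends diagonal states to off-diagonal matrices, so $\xi=O(\varepsilon^{-2})$.

For this state $Y$ is constant and the forcing of $W$ is $O(\varepsilon^{-2})$, so $\|W\|=O(\varepsilon^{-2})$. Setting $\dot\xi=0$ in (32) now gives $K'=K$.

**Passage time.** We have shown that

$$\dot\xi=-V'(\xi)+O(\delta^{11/10}),\qquad V(\xi)=\frac1\Gamma\Big(c_1\Delta\,\xi+\frac{c_2}3\xi^3\Big),\tag{33}$$

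with $y-y_c=\xi+O(\delta^{2/3}+\varepsilon^{-1})$. This is the effective potential near the threshold. Under our hypothesis, $\delta$ is comparable to $|\Delta|+\xi^2$.

If $\Delta<0$, then $\dot\xi$ is positive at $\xi=0$ and negative at $\xi=\xi(t_0)$. The solution is trapped between these values, so $T=\infty$.

If $\Delta>0$, then $\xi$ decreases through zero, and

$$T=\int_{-\infty}^\infty\frac{\Gamma\,d\xi}{c_1\Delta+c_2\xi^2}+O(\Delta^{-2/5}).$$

This proves (29).

For fixed $R<R_c$ there is no zero mode. The same Duhamel estimate then applies to $Y-X_+$, with forcing $O(\|Y-X_+\|^{9/5}+\varepsilon^{-1})$. Any fixed coherent state with $y(0)>y_-$ therefore stays synchronised for all time when $\varepsilon$ is large, and $\limsup_{t\to\infty}|y-y_+|=O(1/\varepsilon)$.

## 8. Conclusion and Discussion

At strong coupling the transition is governed by a simple feedback. The mean field damps the fluctuations, and the fluctuations damp the mean field. Their balance is described by the explicit concave function (15), whose maximum vanishes at $R_c$. From it and its leading correction we obtained the divergence (18), the number bounds (26) and the lifetime (30). These give analytical, parameter-free forms for the behaviour observed numerically in [3,8].

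The results have the following limits.

- They concern large coupling. We have not excluded synchronised states at moderate coupling above $R_c$, or states with $r=O(1/\varepsilon)$.
- The lifetime formula is asymptotic as $R\to R_c$. It does not cover the limit $\varepsilon\to\varepsilon_c$ at fixed $R$.
- We bound the number variance, whereas [8] measured the number entropy.
- The expression for $K$ is exact, but its value and sign come from summing (24) without a rigorous error bound. They are supported independently by the published critical couplings.

A natural next step is to prove that $R_c$ bounds the synchronised phase at every coupling. It would also be useful to include the fluctuations of a finite ensemble, which should allow escape from the minimum of the potential (33).
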